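\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{A Simple Strongly Polynomial Algorithm for Arctic Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Garg, Taherijam and Vazirani that an equilibrium of the Arctic Auction, or quasi-linear Fisher market, can be computed in strongly polynomial time. Our algorithm has a single price step, which costs one shortest-path computation and may either raise or lower prices. One pass of this step with augmentations halves the scaling parameter. One pass without augmentations finds the scale at which to start.

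For $n$ buyers and goods and $m$ positive utilities, the running time is $O(n^2\log n\,(m+n\log n))$, which improves the bound $O(n^3(m+n\log n))$ of their theorem. We need no perturbation, and no market or minimum-cost flow algorithm is used as a black box.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives a short proof that Arctic Auctions can be solved in strongly polynomial time. In a linear Fisher market, buyers with fixed budgets purchase divisible goods, and one seeks prices at which all goods are sold and everyone buys only goods of maximum bang-per-buck. Devanur, Papadimitriou, Saberi and Vazirani~\cite{DPSV} found a combinatorial polynomial algorithm for this problem, and Orlin~\cite{Orlin10} a strongly polynomial one. V\'egh~\cite{Vegh} obtained another, with running time $O(n^4+n^2\log n\,(m+n\log n))$, from a general framework for flows with separable convex costs.

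The Arctic Auction, which Klemperer~\cite{Klemperer} designed for Iceland, also lets a buyer take money back, at one unit of utility per dollar. Vazirani~\cite{Vazirani} gave a polynomial algorithm for it. Garg, Taherijam and Vazirani~\cite[Theorem~4.2]{GTV} then extended Orlin's algorithm and obtained the strongly polynomial bound $O(n^3(m+n\log n))$. Baldwin, Klemperer and Lock~\cite{BKL} gave a second route: they reduce the auction to a linear exchange market, which leaves the main work to the algorithm of Garg and V\'egh~\cite{GV}. They also give a reduction to Fisher markets, but it uses binary search and is not strongly polynomial.

The hard part of a strongly polynomial scaling algorithm is the restart, which skips the scales at which nothing happens. In~\cite{GTV} prices only rise, so a restart must take care not to overshoot. It makes a separate price-raising run for each component, merges the resulting prices and refunds, and rebuilds an allocation. It must then be compared with the run that ordinary scaling would have made. The analysis also relies on a symbolic perturbation, a device that has its own cost~\cite[Appendix]{DGM}.

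We let prices move in both directions. Then overshooting does no harm, the allocation can be thrown away at each restart, and a refund is just spending on one more good, whose price is fixed. All that must be remembered is a forest of edges known to be best choices at equilibrium. Our price step shrinks the imbalance of one component of this forest. It stops on reaching either the refund good or a component with an imbalance of the opposite sign and at least $1/n$ times the size. Thus the step cannot spoil earlier steps, and it suffices to visit each component once. With augmentations, such a pass is a scaling phase. Without them, it minimizes the largest imbalance to within a factor $n$, and this is the whole restart. After $O(\log n)$ phases some edge carries so much money that it can be added to the forest.

Several ingredients come from earlier work. Scaling with shortest paths is due to Edmonds and Karp~\cite{EK}. Fixing a tight constraint from an approximate solution goes back to Tardos~\cite{Tardos}, and contracting an abundant edge and starting again to Orlin~\cite{Orlin93}. Our outer loop is closest to those of~\cite{Vegh,GV}, which keep a set of revealed edges and jump to a good solution compatible with it. Our stopping rule is a two-sided version of the one used in the restarts of~\cite{Orlin10,GTV}. Treating money as a good is standard; see~\cite{BKL}. What we add is the observation that this one step, applied once per component, does both the scaling and the restart.

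The resulting running time is
\[
O\bigl(n^2\log n\,(m+n\log n)\bigr).
\]
This bound is also announced at the start of Section~4 of~\cite{GTV}, although the theorem there has the larger one. We use two textbook routines. On a graph with $O(n)$ nodes and $O(m)$ arcs, single-source shortest paths with nonnegative lengths take $O(m+n\log n)$ operations~\cite{FT}, and a maximum flow takes $O(n^2m)$ operations~\cite{Dinic}. Everything else, including the bound on the size of the numbers, is proved below.

Section~\ref{sec:prelim} sets up the model and the notation. Section~\ref{sec:scaling} contains the price step, the scaling phase and the test for abundant edges. Section~\ref{sec:strong} adds the restart and proves the main theorem.

\section{Preliminaries}
\label{sec:prelim}

An instance consists of a set $B$ of buyers and a set $G$ of divisible goods, each in unit supply. Buyer $i$ has a budget $e_i>0$ and a utility $U_{ij}\ge0$ per unit of good $j$. As in~\cite{GTV}, each buyer has a positive utility for some good, and each good has a positive utility for some buyer. Put $n:=|B|+|G|\ge2$, and let $m$ be the number of positive utilities. Running times count arithmetic operations and comparisons. An algorithm is \emph{strongly polynomial} if this count is polynomial in $n$ and, on rational input, all numbers it computes have encoding length polynomial in that of the input.

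\subsection{Arctic Auction with refunds as a good}

Add a good $0\notin G$ with unlimited supply, fixed price $p_0=1$, and $U_{i0}=1$ for every buyer $i$. Let
\[
V:=B\cup G\cup\{0\},\qquad E:=\{ij: i\in B,\ j\in G\cup\{0\},\ U_{ij}>0\}.
\]
The edge $ij$ is directed from $i$ to $j$. Note that $|E|\le 2m$ and $|E|<n^2$. We write $x_{ij}$ for the money that $i$ spends on $j$, so that $x_{i0}$ is her refund.

\begin{definition}[Arctic equilibrium]
\label{def:eq}
Prices $p\in\mathbb R^G_{>0}$ and spending $x\in\mathbb R^E_{\ge0}$ form an \emph{Arctic equilibrium} if:
\begin{enumerate}
\item $\sum_j x_{ij}=e_i$ for every $i\in B$;
\item $\sum_i x_{ij}=p_j$ for every $j\in G$;
\item $x_{ij}>0$ only if $j$ maximizes $U_{ij}/p_j$ over $G\cup\{0\}$.
\end{enumerate}
\end{definition}

Condition~3 is the optimal behavior described in~\cite{GTV}. A buyer purchases only goods of maximum bang-per-buck, takes no refund if that maximum exceeds one, and purchases nothing if it is below one.

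Existence is well known. We recall the argument, which uses the quasi-linear form of Shmyrev's convex program~\cite{Shmyrev,Cole}.

\begin{lemma}[Existence]
An Arctic equilibrium exists.
\end{lemma}

\begin{proof}
Define $p_j$ by condition~2. Over the compact set of all $x\ge0$ satisfying condition~1, maximize the continuous function
\[
\sum_{ij\in E}x_{ij}\log U_{ij}+\sum_{j\in G}(p_j-p_j\log p_j),\qquad 0\log 0:=0.
\]
Its partial derivative in $x_{ij}$ is $\log(U_{ij}/p_j)$, also for $j=0$, and is $+\infty$ if $p_j=0$. At a maximizer, no buyer can increase the function by moving money from one of her edges to another. Hence all prices are positive and condition~3 holds.
\end{proof}

We fix one equilibrium $(p^*,x^*)$ for the analysis.

\subsection{Labels and surpluses}

For $\pi\in\mathbb R^V_{>0}$, the \emph{length} of an edge $ij$ is $\ell_\pi(ij):=\pi_j/(U_{ij}\pi_i)$. We call $\pi$ a \emph{labeling} if $\pi_0=1$ and all lengths are at least $1$. An edge of length $1$ is \emph{tight}. The label of a good is its price, and the label of a buyer is a lower bound on what she pays per unit of utility. The equilibrium gives the labeling $\pi^*$ with $\pi^*_j=p^*_j$ and $\pi^*_i=\min_{j:ij\in E}p^*_j/U_{ij}$. Every edge with $x^*_{ij}>0$ is tight for $\pi^*$.

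If $\pi,\pi'$ are labelings and $\rho:=\pi'/\pi$ coordinatewise, then $\ell_{\pi'}(ij)=\ell_\pi(ij)\,\rho_j/\rho_i$. Therefore
\begin{equation}
\label{eq:ratio}
\rho_i\le\rho_j\ \text{ if $ij$ is tight for $\pi$},\qquad
\rho_i\ge\rho_j\ \text{ if $ij$ is tight for $\pi'$}.
\end{equation}

The \emph{surplus} of a set $S\subseteq B\cup G$ is
\[
s(\pi,S):=\sum_{i\in S\cap B}e_i-\sum_{j\in S\cap G}\pi_j .
\]
It is nonincreasing in the labels on $S$. For $x\in\mathbb R^E$, let $\inn(x,S)$ and $\out(x,S)$ be the sums of $x$ over the edges entering and leaving $S$. Conditions~1 and~2 give
\begin{equation}
\label{eq:cut}
s(\pi^*,S)=\out(x^*,S)-\inn(x^*,S).
\end{equation}

\subsection{Revealed edges and components}

The algorithm maintains a set $F$ of \emph{revealed} edges, all of which are tight for $\pi^*$. A \emph{component} is a connected component of $(V,F)$, with directions ignored. The component containing $0$ is the \emph{root}. The others form the collection $\C$, and $|\C|\le n$.

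An \emph{$F$-labeling} is a labeling for which all edges of $F$ are tight; $\pi^*$ is one. By~\eqref{eq:ratio}, the ratio of two $F$-labelings is constant on each component and equals $1$ on the root. We put
\[
\sigma(\pi):=\max_{K\in\C}|s(\pi,K)|,
\]
with $\sigma(\pi):=0$ if $\C$ is empty.

\section{\texorpdfstring{$\Delta$}{Delta}-scaling between components}
\label{sec:scaling}

Throughout this section $F$ is fixed. We keep track only of the money that moves between components.

\begin{definition}[$\Delta$-optimal state]
A \emph{state} $(\pi,f)$ consists of an $F$-labeling $\pi$ and a \emph{flow} $f\in\mathbb R^E_{\ge0}$ that is positive only on tight edges joining different components. The \emph{excess} of $S\subseteq B\cup G$ is
\[
c(S):=s(\pi,S)+\inn(f,S)-\out(f,S).
\]
For $\Delta\ge0$, the state is \emph{$\Delta$-optimal} if every $f_{ij}$ is an integer multiple of $\Delta$ and $|c(K)|\le\Delta$ for all $K\in\C$.
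\end{definition}

Excess is additive over disjoint sets. No condition is imposed on the root.

\begin{definition}[Residual network]
The nodes of the \emph{residual network} of a state are the components. An edge $ij$ with $i\in M$, $j\in M'$ and $M\ne M'$ gives a \emph{forward arc} from $M$ to $M'$ of length $\ell_\pi(ij)$. If $f_{ij}>0$, it also gives a \emph{backward arc} from $M'$ to $M$ of length $1$. The length of a path is the product of the lengths of its arcs.
\end{definition}

All lengths are at least $1$, so Dijkstra's algorithm applies, with multiplication in place of addition. To \emph{augment by $\Delta$} along a path is to add $\Delta$ to $f$ on its forward arcs and subtract $\Delta$ on its backward arcs. This moves $\Delta$ units of excess from the first component of the path to the last, and changes no other excess.

\subsection{The price step}

The procedure $\textsc{Balance}(K)$ takes a state and a component $K\in\C$. It raises prices around $K$ if $K$ has money to spare, and lowers them if $K$ is short of money. It does not change $f$.

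If $c(K)\ge0$, put $\eps:=1$ and let $d(M)$ be the residual distance from $K$ to $M$. If $c(K)<0$, put $\eps:=-1$ and let $d(M)$ be the residual distance from $M$ to $K$. Thus $d(K)=1$, and $d(M)=\infty$ if there is no path. For a \emph{time} $t\ge1$, define
\[
\pi^t_v:=\pi_v\cdot\max\{1,\,t/d(M)\}^{\eps}\qquad\text{for $v$ in the component $M$},
\]
and let $c_t$ be the excess computed from $\pi^t$ and $f$. A component $L$ \emph{stops} at time $t$ if $d(L)\le t$ and
\begin{equation}
\label{eq:stop}
L\text{ is the root}\qquad\text{or}\qquad \eps\,c_t(L)\le-\eps\,c_t(K)/n .
\end{equation}
In particular, $K$ itself stops when its excess reaches zero.

\begin{algorithm}[H]
\caption{$\textsc{Balance}(K)$}
\begin{algorithmic}[1]
\State Compute $\eps$ and the distances $d$
\State Let $\tau$ be the first time at which some component stops, and let $L$ be such a component
\State Let $P$ be a simple shortest path from $K$ to $L$ if $\eps=1$, and from $L$ to $K$ if $\eps=-1$
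\State $\pi\gets\pi^\tau$
\State \Return $P$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Price step]
\label{lem:balance}
$\textsc{Balance}(K)$ is well defined and takes $O(m+n\log n)$ time. Let $c$ and $c'$ be the excesses before and after the call. Then:
\begin{enumerate}
\item $(\pi^\tau,f)$ is a state. All arcs of $P$ now have length $1$, as do those of every shortest path that defines a distance $d(M)\le\tau$.
\item $0\le\eps\,c'(K)\le|c(K)|$, and either $L$ is the root or $\eps\,c'(L)\le-|c'(K)|/n$.
\item $|c'(M)|\le\max\{|c(M)|,\,|c'(K)|/n\}$ for every $M\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\eps=1$. For $M\in\C$, the function $c_t(M)$ is continuous and nonincreasing in $t$, and is affine for $t\ge d(M)$. So the times at which $M$ stops form a closed half-line or the empty set, determined by one linear inequality. After one run of Dijkstra's algorithm, we can therefore find $\tau$ in $O(m+n)$ time, provided that some component stops.

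If the root is at finite distance, it stops. Otherwise let $S$ be the union of the components at finite distance. No residual arc leaves $S$, so no edge leaves $S$ and no flow enters it. For large $t$ we have $\pi^t\ge\pi^*$ on $S$, and~\eqref{eq:cut} gives
\[
c_t(S)=s(\pi^t,S)\le s(\pi^*,S)\le0 .
\]
If no component stopped at such a large $t$, then $c_t(K)$ would be positive, and each of the fewer than $n$ other components in $S$ would have excess greater than $-c_t(K)/n$. This would give $c_t(S)>0$. Hence $\tau$ exists.

\emph{Part 1.} Put $\mu(M):=\max\{1,\tau/d(M)\}$. The root has $\mu=1$, because $\tau$ is at most its distance. Edges inside a component keep their lengths. An arc of length $\ell$ from $M$ to $M'$ satisfies $d(M')\le\ell\,d(M)$, and hence $\mu(M)\le\ell\,\mu(M')$. For a forward arc, this says that the new length $\ell\,\mu(M')/\mu(M)$ is at least $1$. An edge with flow gives arcs of length $1$ in both directions, so its ends have the same $\mu$ and it stays tight. On a shortest path to a component at distance at most $\tau$, each arc has $d(M')=\ell\,d(M)\le\tau$, so its new length is $1$.

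\emph{Parts 2 and 3.} Let $M\in\C$. If $d(M)\ge\tau$, then $c'(M)=c(M)$. Otherwise $M$ does not stop at any time in $[d(M),\tau)$, so continuity gives
\[
-c'(K)/n\le c'(M)\le c(M).
\]
Taking $M=K$ shows that $0\le c'(K)\le c(K)$, and part~3 follows. The assertion about $L$ is~\eqref{eq:stop}.

The case $\eps=-1$ is the mirror image. Now $c_t(M)$ is nondecreasing in $t$, and is affine in $1/t$ for $t\ge d(M)$. No edge enters $S$ and no flow leaves it. For large $t$ we have $\pi^t\le\pi^*$ on $S$, so $c_t(S)=s(\pi^t,S)\ge s(\pi^*,S)\ge0$, and some component stops. An arc of length $\ell$ from $M$ to $M'$ satisfies $d(M)\le\ell\,d(M')$, and its new length is $\ell\,\mu(M)/\mu(M')\ge1$, with equality in the same cases as before. The last display holds with both inequalities reversed.
\end{proof}

\subsection{Halving the scale}

\begin{algorithm}[H]
\caption{$\textsc{Phase}(\Delta)$}
\begin{algorithmic}[1]
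\For{each $K\in\C$}
  \State $P\gets\textsc{Balance}(K)$
  \State \textbf{if} $|c(K)|>\Delta$ \textbf{then} augment by $\Delta$ along $P$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Scaling phase]
\label{lem:phase}
For $\Delta>0$, $\textsc{Phase}(\Delta)$ turns a $2\Delta$-optimal state into a $\Delta$-optimal state.
\end{lemma}

\begin{proof}
The flow remains a multiple of $\Delta$, so every backward arc can carry $\Delta$. By Lemma~\ref{lem:balance}(1), we augment only along tight edges. Hence $(\pi,f)$ remains a state.

It suffices to show that the iteration for $K$ ends with $|c(K)|\le\Delta$ and does not increase $\max\{\Delta,|c(M)|\}$ for any $M\in\C$. By induction, $|c(K)|\le2\Delta$ when the iteration begins. By Lemma~\ref{lem:balance}(2), this still holds after $\textsc{Balance}(K)$. Since $2\Delta/n\le\Delta$, Lemma~\ref{lem:balance}(3) shows that the call increases none of the maxima.

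Suppose that we then augment. By Lemma~\ref{lem:balance}(2), the other end $L$ of $P$ is the root or has an excess of the opposite sign to $c(K)$. The augmentation reduces $|c(K)|$ by $\Delta$, so that $|c(K)|\le\Delta$. If $L\in\C$, it moves $c(L)$ by $\Delta$ towards zero and possibly past zero, which does not increase $\max\{\Delta,|c(L)|\}$.
\end{proof}

\subsection{Abundant edges and equilibrium prices}

An edge $ij$ is \emph{abundant} in a $\Delta$-optimal state if $f_{ij}>n\Delta$.

\begin{lemma}[Proximity]
\label{lem:prox}
In a $\Delta$-optimal state $(\pi,f)$, every abundant edge is tight for $\pi^*$. If $\Delta=0$, then $\pi_j=p^*_j$ for every $j\in G$.
\end{lemma}

\begin{proof}
Put $\rho:=\pi^*/\pi$. By~\eqref{eq:ratio}, $f_{ij}>0$ implies $\rho_i\le\rho_j$, and $x^*_{ij}>0$ implies $\rho_i\ge\rho_j$.

For $\lambda>1$, the set $S=\{v:\rho_v\ge\lambda\}$ is a union of members of $\C$. The flow $f$ does not leave it, and $x^*$ does not enter it. By~\eqref{eq:cut},
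\begin{equation}
\label{eq:up}
0\le s(\pi^*,S)\le s(\pi,S)=c(S)-\inn(f,S)\le n\Delta-\inn(f,S).
\end{equation}
For $\lambda<1$, the set $S=\{v:\rho_v\le\lambda\}$ is also a union of members of $\C$. Now $f$ does not enter it, and $x^*$ does not leave it. So
\begin{equation}
\label{eq:down}
0\ge s(\pi^*,S)\ge s(\pi,S)=c(S)+\out(f,S)\ge-n\Delta+\out(f,S).
\end{equation}

Let $ij$ be an edge with $f_{ij}>0$ that is not tight for $\pi^*$. Then $\rho_i<\rho_j$. If $\rho_j>1$, the edge enters the set in~\eqref{eq:up} for $\lambda=\rho_j$. Otherwise $\rho_i<1$, and it leaves the set in~\eqref{eq:down} for $\lambda=\rho_i$. In both cases $f_{ij}\le n\Delta$.

Finally, let $\Delta=0$, so that $f=0$. If a good $j$ had $\rho_j\ne1$, then for $\lambda=\rho_j$ the second inequality of~\eqref{eq:up} or~\eqref{eq:down} would be strict. This is impossible, as both ends of the chain are zero.
\end{proof}

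\section{The strongly polynomial algorithm}
\label{sec:strong}

Scaling makes the excesses small, so any large surplus must be matched by a large flow. It remains to start at a scale at which a large surplus cannot be avoided. For this we make the same pass as in $\textsc{Phase}$, with no flow at all.

\subsection{The algorithm and its running time}

\begin{algorithm}[H]
\caption{$\textsc{Restart}$}
\begin{algorithmic}[1]
\State $f\gets0$
\State \textbf{for} each $K\in\C$ \textbf{do} $\textsc{Balance}(K)$
\State \Return $\sigma(\pi)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\textsc{Arctic}(e,U)$}
\label{alg:main}
\begin{algorithmic}[1]
\State $F\gets\emptyset$; \ $\pi_v\gets1$ for $v\in B\cup\{0\}$; \ $\pi_j\gets\max_iU_{ij}$ for $j\in G$
\State $\Delta\gets\textsc{Restart}$
\While{$\Delta>0$}
  \Repeat
    \State $\Delta\gets\Delta/2$; \ $\textsc{Phase}(\Delta)$
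  \Until{some edge is abundant}
  \State Add one abundant edge to $F$
  \State $\Delta\gets\textsc{Restart}$
\EndWhile
\State \Return the prices $(\pi_j)_{j\in G}$, with spending found by one maximum flow
\end{algorithmic}
\end{algorithm}

The following lemma is proved in Section~\ref{sec:restart}.

\begin{lemma}[Restart]
\label{lem:restart}
Started from any $F$-labeling, $\textsc{Restart}$ returns a value $\Delta_0$ and leaves a $\Delta_0$-optimal state. Moreover, every $F$-labeling $\pi'$ satisfies $\sigma(\pi')\ge\Delta_0/n$.
\end{lemma}

\begin{theorem}[Main theorem]
\label{thm:main}
Algorithm~\ref{alg:main} computes an Arctic equilibrium with at most $n+1$ restarts and $O(n\log n)$ scaling phases. It is strongly polynomial, and its running time is
\[
O\bigl(n^2\log n\,(m+n\log n)\bigr).
\]
\end{theorem}

\begin{proof}
The initial $\pi$ is a labeling. By Lemmas~\ref{lem:restart} and~\ref{lem:phase}, the state is $\Delta$-optimal after every restart and every phase. An edge added to $F$ carries flow, so it is tight for $\pi$ and joins two different components. By Lemma~\ref{lem:prox}, it is also tight for $\pi^*$. Thus $\pi$ and $\pi^*$ remain $F$-labelings. As $|V|=n+1$, at most $n$ edges are added.

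Suppose that a restart returns $\Delta_0>0$, and that no edge is abundant after one of the ensuing phases, with parameter $\Delta$. Then every $K\in\C$ satisfies
\[
|s(\pi,K)|\le|c(K)|+\sum_{ij\in E}f_{ij}\le\Delta+|E|\,n\Delta\le n^3\Delta .
\]
Lemma~\ref{lem:restart}, applied to the current labeling, gives $\Delta\ge\Delta_0/n^4$. So an abundant edge appears within $4\log_2n+1$ phases. Each phase and each restart makes at most $n$ calls to $\textsc{Balance}$. In total there are $O(n^2\log n)$ calls, each taking $O(m+n\log n)$ time.

The algorithm leaves the loop with $\Delta=0$, so its prices equal $p^*$ by Lemma~\ref{lem:prox}. To find the spending, join a source to each buyer $i$ with capacity $e_i$. Join $i$, with unlimited capacity, to each $j\in G\cup\{0\}$ that maximizes $U_{ij}/p^*_j$. Join each $j\in G$ to a sink with capacity $p^*_j$, and join $0$ to the sink with capacity $\sum_{i\in B}e_i-\sum_{j\in G}p^*_j$. The spending $x^*$ saturates all source and sink arcs. Hence so does every maximum flow, which therefore satisfies Definition~\ref{def:eq}. This step takes $O(n^2m)$ time.

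The size of the numbers is bounded in Lemma~\ref{lem:size} below.
\end{proof}

\begin{corollary}
An equilibrium of a linear Fisher market can be computed within the same bound.
\end{corollary}

\begin{proof}
Multiply the utilities by a common factor so that all positive ones exceed $\sum_ie_i$. This does not change the Fisher equilibria. No price in an Arctic equilibrium exceeds $\sum_ie_i$, so every buyer has bang-per-buck above one and takes no refund.
\end{proof}

\subsection{Analysis of the restart}
\label{sec:restart}

\begin{proof}[Proof of Lemma~\ref{lem:restart}]
Since $f=0$, excess equals surplus, and the final state is $\Delta_0$-optimal by the definition of $\sigma$. Fix an $F$-labeling $\pi'$ and put $D:=\sigma(\pi')$. We claim that $|s(\pi,K)|\le nD$ immediately after the call $\textsc{Balance}(K)$.

Let $\rho:=\pi'/\pi$ at that moment, and write $\rho(M)$ for its value on a component $M$. The path $P$ consists of forward arcs that are tight for $\pi$, so $\rho$ is nondecreasing along $P$ by~\eqref{eq:ratio}. We now use Lemma~\ref{lem:balance}(2).

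Suppose that $\eps=1$, so that $\rho(K)\le\rho(L)$. If $\rho(K)\le1$, then $0\le s(\pi,K)\le s(\pi',K)\le D$. Otherwise $\rho(L)>1$, so $L$ is not the root, and
\[
-D\le s(\pi',L)\le s(\pi,L)\le-|s(\pi,K)|/n .
\]
Suppose that $\eps=-1$, so that $\rho(L)\le\rho(K)$. If $\rho(K)\ge1$, then $0\ge s(\pi,K)\ge s(\pi',K)\ge-D$. Otherwise $\rho(L)<1$, so $L$ is not the root, and
\[
D\ge s(\pi',L)\ge s(\pi,L)\ge|s(\pi,K)|/n .
\]
This proves the claim. By Lemma~\ref{lem:balance}(3) and the claim for the later components, no later call pushes $|s(\pi,K)|$ above $nD$. Hence $\Delta_0\le nD$.
\end{proof}

\subsection{The size of the numbers}

\begin{lemma}[Encoding length]
\label{lem:size}
On rational input, all numbers computed by Algorithm~\ref{alg:main} are rationals of encoding length polynomial in that of the input.
\end{lemma}

\begin{proof}
Call a rational \emph{short} if its length is bounded by a fixed polynomial in the input length, regardless of how many steps have been made. Two labels joined by a path of tight edges have a short ratio, namely a product of at most $n$ factors $U_{ij}^{\pm1}$. Also, during a phase each $f_{ij}/\Delta$ is an integer between $0$ and $3n$: it starts at no more than $2n$, since no edge was abundant, and there are at most $n$ augmentations.

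We show that each new value of a label or of $\Delta$ has the form $az+b$, where $a,b$ are short and $z$ is an earlier value of a label or of $\Delta$. This is clear for halving. It also holds for the value of $\textsc{Restart}$, which is $0$ or $\pm s(\pi,K)$ for some $K$, because the labels in $K$ are short multiples of any one of them.

Consider $\textsc{Balance}(K)$. The components at distance at most $\tau$ include $K$, $L$ and all those whose labels change. By Lemma~\ref{lem:balance}(1), their new labels are short multiples of the new label $y$ of any one node of $L$. If $\tau=d(L)$, then $y$ is an old label. Otherwise $L$ is not the root, and the minimality of $\tau$ gives
\[
c_\tau(L)+c_\tau(K)/n=0 .
\]
This equation has the form $a_1y=a_2\Delta+a_3$ with short coefficients, where the term in $\Delta$ is absent during a restart. Here $a_1\ne0$: otherwise neither $K$ nor $L$ contains a good, their excesses do not depend on $t$, and $L$ would have stopped at time $d(L)<\tau$. So $y$ has the required form.

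The length of $az+b$ exceeds that of $z$ by at most a fixed polynomial, if we measure a fraction by the longer of its numerator and denominator. There are polynomially many steps, so all labels and all values of $\Delta$ have polynomial length. Flows, excesses, distances and stopping times are given by formulas of polynomial size in these numbers and the input. The final maximum flow only adds and subtracts capacities, so its values are bounded by $\sum_i e_i$ and share the common denominator of the capacities.
\end{proof}

\end{document}
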